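\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{corollarystar}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ind}{Ind}
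\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Class numbers and homomorphisms of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R37, 11R34}
\keywords{Class field theory, class numbers, arithmetic equivalence, anabelian geometry}

\begin{abstract}
The lattice of finite abelian extensions of a number field does not determine the field. We show that it does once every extension is labelled with its class number: isomorphisms of number fields are in natural bijection with lattice isomorphisms that preserve class numbers. The $\ell$-parts of the class numbers, for any one prime $\ell$, already determine the field. We also characterise homomorphisms of number fields, and inclusions between their permutation representations, through divisibility of class numbers.
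\end{abstract}

\maketitle

\section*{Introduction}

The classical invariants of a number field $K$ do not determine it. The zeta function fails \cite{Gassmann}, and so does the abelianised absolute Galois group $G_K^{\mathrm{ab}}$ \cite{Onabe, AS}. Prasad \cite{Prasad} found non-isomorphic fields that share their zeta function, their class group and their id\`ele class group. Most of the known ways to recover $K$ follow one of two routes.

The first uses non-abelian Galois groups. By the theorem of Neukirch and Uchida \cite[Ch.~XII, \S2]{NSW}, isomorphisms of absolute Galois groups come from isomorphisms of fields. Sa\"idi and Tamagawa \cite{ST} showed that the maximal three-step solvable quotient determines $K$. Uchida's conjecture on open homomorphisms was recently proved in \cite{OAI}, and Mao \cite{Mao} obtained a version for four-step solvable quotients.

The second route keeps $G_K^{\mathrm{ab}}$ and labels its characters with their $L$-series. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS} proved that this determines $K$. Smit described both the isomorphisms \cite{SmitIso} and the homomorphisms \cite{SmitHom} of number fields in these terms, the latter through divisibility of Euler factors. Solomatin \cite{Solomatin} showed that the set of zeta functions of the abelian extensions suffices, and Zheng \cite{Zheng} gave an intrinsic reconstruction from the $L$-series. In all these results a label is an Euler product, from which the primes and their norms can be read off.

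In this article we follow the second route with a single integer as label, namely the class number. Let $\Ab(K)$ be the set of finite abelian extensions of $K$, ordered by inclusion. This lattice depends only on $G_K^{\mathrm{ab}}$, so on its own it does not determine $K$. Write $h(L)$ for the class number of $L$.

\begin{definition*}
Let $K,K'$ be number fields. We denote by $\Isom_h(\Ab(K),\Ab(K'))$ the set of isomorphisms of ordered sets $\Phi\colon\Ab(K)\to\Ab(K')$ such that $h(\Phi(L))=h(L)$ for all $L$.
\end{definition*}

\begin{theoremA}\label{thm:A}
For all number fields $K$ and $K'$ the natural map
\[
\Isom(K,K')\longrightarrow\Isom_h(\Ab(K),\Ab(K'))
\]
is a bijection.
\end{theoremA}

Nothing is assumed about primes, discriminants, regulators or the structure of the class groups. For the isomorphism class of the field, even less information is needed.

\begin{theoremA}\label{thm:B}
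Let $\ell$ be any prime number. Suppose that $\Phi\colon\Ab(K)\to\Ab(K')$ is an isomorphism of ordered sets such that $\ord_\ell h(\Phi(L))=\ord_\ell h(L)$ for every cyclic extension $L/K$. Then $K\simeq K'$.
\end{theoremA}

Let $\check G_K$ be the character group of $G_K^{\mathrm{ab}}$, and let $K_\chi$ be the cyclic extension cut out by $\chi\in\check G_K$. The case $\ell=2$ gives the following.

\begin{corollarystar}
If there is a group isomorphism $\psi\colon\check G_K\to\check G_{K'}$ such that $h(K_\chi)$ and $h(K'_{\psi(\chi)})$ are divisible by the same power of $2$ for every $\chi$, then $K\simeq K'$.
\end{corollarystar}

For homomorphisms, equality has to be replaced by divisibility. Let $\Ab_m(K)$ consist of the members of $\Ab(K)$ whose degree over $K$ is prime to $m$. We define $\Hom_h(\Ab_m(K),\Ab_m(K'))$ to be the set of maps $\Phi\colon\Ab_m(K)\to\Ab_m(K')$ that preserve composita and satisfy, for every $L$:
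\begin{enumerate}
\item[(a)] $[\Phi(L):K']$ divides $[L:K]$;
\item[(b)] if $L/K$ is unramified above a prime number $p$, then so is $\Phi(L)/K'$;
\item[(c)] $h(L)$ divides $h(\Phi(L))$ in $\Z[1/m]$.
\end{enumerate}
The next result is the counterpart of \cite[Thm.~A]{SmitHom} for class numbers.

\begin{theoremA}\label{thm:C}
Let $N$ be the Galois closure of $KK'$ over $\Q$, and let $m$ be a positive multiple of $2[N:\Q]$. Then the natural map
\[
\Hom(K,K')\longrightarrow\Hom_h(\Ab_m(K),\Ab_m(K'))
\]
is a bijection.
\end{theoremA}

Lastly, we determine what divisibility detects if one only uses extensions that come from $\Q$. Let $\rho_K=\Ind_{G_K}^{G_\Q}\mathbf 1$.

\begin{theoremA}\label{thm:D}
With $N$ as above, the following are equivalent.
\begin{enumerate}
\item $\rho_K$ is a subrepresentation of $\rho_{K'}$.
\item There is an $m\geq1$ such that $h(KM)$ divides $h(K'M)$ in $\Z[1/m]$ for every cyclic extension $M/\Q$ with $M\cap N=\Q$.
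\end{enumerate}
\end{theoremA}

The implication (1)~$\Rightarrow$~(2) is the classical argument of Perlis \cite{Perlis}; the point is the converse. Together with \cite[\S3]{SmitHom}, it shows that (2) is strictly stronger than divisibility of the Euler factors of $\zeta_{K'}$ by those of $\zeta_K$ at the unramified primes.

The main difficulty in Theorems~\ref{thm:A} and~\ref{thm:B} is to find the primes. Genus theory bounds the $\ell$-part of a class number from below in terms of a number of ramified primes, but gives no upper bound. We show that, after a twist by a cyclic extension of degree prime to $\ell$, the lower bound is attained in every coset of every subgroup of finite index in $\check G_K[\ell]$. Playing the bounds for $K$ and $K'$ against each other, we deduce that the numbers of ramified primes agree exactly. This yields a bijection of primes that respects splitting, and from it the isomorphism of fields.

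Several tools are borrowed. We reduce Selmer groups by auxiliary primes as Mazur and Rubin do in \cite{MR}. The passage from numbers of ramified primes to the primes themselves is a form of MacWilliams' theorem on linear codes, proved with characters as in \cite{WW}. The extensions used in Lemma~\ref{lem:criterion} come from \cite[\S10]{CdSLMS}, and Proposition~\ref{prop:isotypic} is an equivariant use of the governing field of \cite{GM}.

We leave open whether some weakening of condition (b) suffices in Theorem~\ref{thm:C}, and whether the map $\Phi$ in Theorem~\ref{thm:B} is induced by a field isomorphism on the whole of $\Ab(K)$. We prove the latter on $\Ab_m(K)$ for a suitable $m$.

\section{Preliminaries}

All number fields lie in a fixed algebraic closure of $\Q$. Places may be finite or infinite. For a finite place $v$ of $K$, let $U_v$ be the group of units of the valuation ring of $K_v$. For an infinite place we put $U_v=K_v^\times$ and take the inertia group to be the whole decomposition group. Class groups are taken in the ordinary sense, so they classify abelian extensions unramified at all places. Once a prime $\ell$ is fixed, $A(K)$ denotes the $\ell$-part of the class group of $K$.

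\subsection*{Characters}
We write characters additively, so that $\check G_K=H^1(K,\Q/\Z)$ and $\check G_K[q]=H^1(K,\F_q)$ for a prime $q$. The restriction of $\chi$ to a decomposition group at $v$ is denoted $\chi_v$, and is also viewed as a character of $K_v^\times$. The set of places at which $\chi$ ramifies is $R(\chi)$. We use the Grunwald--Wang theorem \cite[Ch.~X]{AT} in the following form: for every prime $q$ and every finite set $Z$ of places, the map
\[
\check G_K[q]\longrightarrow\bigoplus_{v\in Z}H^1(K_v,\F_q)
\]
is surjective. In particular $\check G_K[q]$ is infinite, and so are the fibres of this map.

\subsection*{Class groups}
We recall two standard facts. The first follows from class field theory, and the second by composing extension of ideals with the norm.

\begin{lemma}\label{lem:standard}
Let $L'/L$ be an extension of number fields.
\begin{enumerate}
\item $h(L)$ divides $[L':L]\,h(L')$.
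\item If $L'/L$ is Galois with group $\Delta$ of order prime to $\ell$, then $A(L)\simeq A(L')^\Delta$. \qed
\end{enumerate}
\end{lemma}

We also need genus theory with a group action. Let $F/K$ be Galois with group $\Delta$ of order prime to $\ell$, and let $\eta\in\check G_K[\ell]$ be non-zero. Put $E=FK_\eta$ and $C=\Gal(E/F)$, so that $\Gal(E/K)=\Delta\times C$. For a place $w$ of $F$ above $v$, put $\eta_w=\eta_v\circ N_{F_w/K_v}$. This character is non-trivial on $U_w$ precisely when $v\in R(\eta)$. We obtain a map of $\Delta$-modules
\[
u_\eta\colon\cO_F^\times\otimes\F_\ell\longrightarrow\bigoplus_{v\in R(\eta)}\bigoplus_{w\mid v}\F_\ell\,w,\qquad a\longmapsto\sum_w\eta_w(a)\,w.
\]
Consider the characters $c\in H^1(F,\Q_\ell/\Z_\ell)$ whose restriction to each inertia group is a multiple of the restriction of $\eta$. Let $\cG$ be the Pontryagin dual of the group they form.

\begin{lemma}\label{lem:genus}
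There are exact sequences of $\Delta$-modules
\[
0\to\coker u_\eta\to\cG\to A(F)\to0,\qquad 0\to A(E)_C\to\cG\to C\to0.
\]
\end{lemma}

\begin{proof}
By class field theory, $\cG$ is the $\ell$-part of the quotient of the id\`ele class group of $F$ by $\prod_w\ker(\eta_w|_{U_w})$. This gives the first sequence. As $H^2(C,\Q_\ell/\Z_\ell)=0$, inflation and restriction give an exact sequence
\begin{equation}\label{eq:HS}
0\to\langle\eta\rangle\to H^1(F,\Q_\ell/\Z_\ell)\to H^1(E,\Q_\ell/\Z_\ell)^C\to0.
\end{equation}
A character of $G_F$ becomes everywhere unramified over $E$ if and only if it lies in the dual of $\cG$. Dualising gives the second sequence.
\end{proof}

\section{Main theorem}

A homomorphism $\tau\colon K\to K'$ induces the \emph{base change map}
\[
\tau_*\colon\Ab(K)\to\Ab(K'),\qquad L\longmapsto K'\tau(L).
\]
Here $\tau(L)$ does not depend on how $\tau$ is extended to $L$. The natural maps in the introduction are $\tau\mapsto\tau_*$.

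\begin{definition}
Let $\ell$ be a prime number.
\begin{itemize}
\item An \emph{$\ell$-equivalence} is an isomorphism of ordered sets $\Phi\colon\Ab(K)\to\Ab(K')$ such that $\ord_\ell h(\Phi(L))=\ord_\ell h(L)$ for all cyclic $L/K$.
\item $\cP_K$ is the set of places of $K$ that ramify in some cyclic extension of degree $\ell$. It consists of the places above $\ell$, the finite places of norm $1$ modulo $\ell$, and, if $\ell=2$, the real places.
\item A \emph{test field} over $K$ is a cyclic extension of $K$, of degree prime to $\ell$, that is not contained in $K(\mu_\ell)$.
\end{itemize}
\end{definition}

The following result contains Theorem~\ref{thm:B} and will quickly imply Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $\Phi\colon\Ab(K)\to\Ab(K')$ be an $\ell$-equivalence.
\begin{enumerate}
\item There is a bijection $\cP_K\to\cP_{K'}$, $v\mapsto v'$, under which finite places correspond to finite places, such that $v$ ramifies in a cyclic extension $L$ of degree $\ell$ if and only if $v'$ ramifies in $\Phi(L)$.
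\item Suppose that $F$ and $\Phi(F)$ are test fields, and that $[F:K]$ is odd or less than $\ell$. Then $v\in\cP_K$ splits completely in $F$ if and only if $v'$ splits completely in $\Phi(F)$.
\item There are an integer $m\geq1$ and an isomorphism $\tau\colon K\to K'$ such that $\Phi=\tau_*$ on $\Ab_m(K)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:base} gives a criterion for a map to be a base change map. Section~\ref{sec:lower} contains the lower bound for class numbers, and Section~\ref{sec:attain} shows that it is often attained. Theorems~\ref{thm:main} and~\ref{thm:A} are proved in Section~\ref{sec:proofs}. Sections~\ref{sec:comparison} and~\ref{sec:hom} contain the proofs of Theorems~\ref{thm:D} and~\ref{thm:C}; they do not depend on Sections~\ref{sec:lower}--\ref{sec:proofs}.

\section{Properties of the base change map}\label{sec:base}

In this section $N$ is a finite Galois extension of $\Q$ containing $K$ and $K'$, and $m$ is a positive multiple of $[N:\Q]$. The group $G=\Gal(N/\Q)$ acts on $\Ab(N)$. By coprimality of degrees, the maps $L\mapsto NL$ on $\Ab_m(K)$ and on $\Ab_m(K')$ are injective and preserve degrees.

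\begin{lemma}\label{lem:welldefined}
If $\tau\in\Hom(K,K')$, then $\tau_*\in\Hom_h(\Ab_m(K),\Ab_m(K'))$. If $\tau$ is an isomorphism, then $\tau_*\in\Isom_h(\Ab(K),\Ab(K'))$.
\end{lemma}

\begin{proof}
Only condition (c) needs comment. It follows from Lemma~\ref{lem:standard}(1), because the degree $[K'\tau(L):\tau(L)]=[K':\tau(K)]$ divides $m$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\Phi\colon\Ab_m(K)\to\Ab_m(K')$ preserve composita. Suppose that for every cyclic $L\in\Ab_m(K)$ there is a $g\in G$ with $N\Phi(L)=g(NL)$. Then there is a unique $\tau\in\Hom(K,K')$ such that $\Phi=\tau_*$ on $\Ab_m(K)$.
\end{lemma}

\begin{proof}
Put $H=\Gal(N/K)$. Choose a prime $p$ that splits completely in $N$ and a prime $\fp\mid p$ of $K$. For each prime $q\nmid m$, the Grunwald--Wang theorem provides a cyclic extension $L_q/K$ of degree $q$ in which $\fp$ is inert and the other primes above $p$ split. The primes of $N$ above $p$ that are inert in $NL_q$ form a single $H$-orbit, and $G$ acts freely on the primes above $p$. Hence the stabiliser of $NL_q$ in $G$ is $H$.

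The equation $N\Phi(L_q)=g(NL_q)$ therefore determines $\tau_q:=g|_K$. Its left side is stable under $\Gal(N/K')$. Thus $\Gal(N/K')\subseteq gHg^{-1}$, which means that $\tau_q\in\Hom(K,K')$. Any $\tau$ with $\Phi=\tau_*$ must equal $\tau_q$, which proves uniqueness.

Let $L\in\Ab_m(K)$ be cyclic of degree prime to $q$. Then $LL_q$ is cyclic, so for some $g$ we have
\[
N\Phi(L)\cdot N\Phi(L_q)=g(NL)\cdot g(NL_q).
\]
The hypothesis shows that $\Phi$ preserves the degrees of cyclic extensions. Comparing $q$-parts gives $g|_K=\tau_q$. Comparing the parts prime to $q$ then gives $N\Phi(L)=N\tau_q(L)$, so $\Phi(L)=K'\tau_q(L)$. Taking $L=L_{q'}$ shows that $\tau_q=\tau_{q'}$. Hence one $\tau$ works for all cyclic $L$, and by taking composita for all $L$.
\end{proof}

Every $\tau_*$ satisfies the hypothesis of the lemma, so the natural maps in Theorems~\ref{thm:A} and~\ref{thm:C} are injective.

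\section{A lower bound for class numbers}\label{sec:lower}

In this section and the next we fix $K$, a prime $\ell$, and a test field $F/K$ of degree $n$ with group $\Delta$. Note that $n>1$. We write
\[
V=\check G_K[\ell],\qquad V_v=H^1(K_v,\F_\ell),
\]
and $V_v^{\ur}\subseteq V_v$ for the subspace of unramified characters. Let $\Sigma$ be the set of places of $K$ that split completely in $F$. For $\eta\in V$ put
\[
t_F(\eta)=\#\bigl(R(\eta)\cap\Sigma\bigr).
\]

For $d\mid n$, let $F_d$ be the fixed field of the subgroup of $\Delta$ of order $d$, and let $e_d\in\Z_\ell[\Delta]$ be the average over that subgroup. Consider the idempotent
\[
\varepsilon=\sum_{d\mid n}\mu(d)e_d=\prod_{q\mid n\text{ prime}}(1-e_q).
\]
It is invariant under inversion in $\Delta$, so it is compatible with Pontryagin duality. It kills every module on which a non-trivial subgroup of $\Delta$ acts trivially. It acts as the identity on faithful simple modules, and $\dim\varepsilon\F_\ell[\Delta]=\varphi(n)$. For $\eta\neq0$, Lemma~\ref{lem:standard}(2) gives
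\begin{equation}\label{eq:a}
a_F(\eta):=\ord_\ell\#\,\varepsilon A(FK_\eta)=\sum_{d\mid n}\mu(d)\ord_\ell h(F_dK_\eta).
\end{equation}
All fields on the right are cyclic over $K$.

\begin{definition}
A \emph{datum} $x$ consists of a finite set $T\subseteq\Sigma$, its \emph{support}, and a ramified character $x_v\in V_v$ for every $v\in T$. The \emph{datum of} $\eta\in V$ is $(\eta_v)_{v\in R(\eta)\cap\Sigma}$.

For $w\mid v\in T$ we identify $F_w$ with $K_v$. The group $\Sel(x)$ consists of those $c\in\varepsilon H^1(F,\F_\ell)$ for which $c_w\in\F_\ell\,x_v$ whenever $w\mid v\in T$, and $c_w$ is unramified at all other places. We call $x$ \emph{good} if
\begin{enumerate}
\item[(U)] $T\neq\emptyset$, and the map $a\mapsto(x_v(a_w))_{w\mid v\in T}$ is injective on $\varepsilon(\cO_F^\times\otimes\F_\ell)$, where $a_w$ is the image of $a$ at $w$;
\item[(S)] $\Sel(x)=0$.
\end{enumerate}
A character $\eta\in V$ is \emph{good} if its datum is. A good character is non-zero.
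\end{definition}

\begin{proposition}\label{prop:lower}
There is an integer $b_F$ such that
\[
a_F(\eta)\geq\varphi(n)\,t_F(\eta)+b_F
\]
for all non-zero $\eta\in V$, with equality whenever $\eta$ is good.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:genus}, and put
\[
b_F=\ord_\ell\#\,\varepsilon A(F)-\dim\varepsilon(\cO_F^\times\otimes\F_\ell).
\]
The $\varepsilon$-part of $\bigoplus_{w\mid v}\F_\ell\,w$ has dimension $\varphi(n)$ if $v\in\Sigma$, and vanishes otherwise. Moreover $\varepsilon C=0$. Lemma~\ref{lem:genus} therefore gives
\[
\ord_\ell\#\,\varepsilon A(E)_C\geq\varphi(n)\,t_F(\eta)+b_F,
\]
with equality under (U). This proves the inequality. It remains to show that under (S) the group $C$ acts trivially on $\varepsilon A(E)$.

Let $x$ be the datum of $\eta$ and $T$ its support. Let $B\subseteq A(E)$ be generated by the $\ell$-parts of the classes of the primes of $E$ above the finite places of $T$. These primes are totally ramified over $F$, so $C$ acts trivially on $B$. We show that $\varepsilon A(E)=\varepsilon B$. By Nakayama's lemma, it is enough to prove that an everywhere unramified character in $\varepsilon H^1(E,\F_\ell)^C$ which kills $B$ is zero.

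On $\varepsilon$-parts, the restriction map in \eqref{eq:HS} is an isomorphism. Our character thus comes from some $c\in\varepsilon H^1(F,\F_\ell)$, and $c$ is a multiple of $\eta$ on each inertia group. In particular $c$ is unramified outside $R(\eta)$. If $v\in R(\eta)\setminus\Sigma$, the restrictions of $c$ to the inertia groups above $v$ define an element of $\varepsilon\bigoplus_{w\mid v}\F_\ell\,w=0$, so $c$ is unramified above $v$ too. If $w\mid v\in T$, then $c$ becomes trivial over the completion of $E$ above $w$: for finite $w$ because $B$ is killed, and for infinite $w$ because that completion is complex. Hence $c_w\in\F_\ell\,\eta_v$. We conclude that $c\in\Sel(x)=0$.
\end{proof}

\section{Attaining the lower bound}\label{sec:attain}

We first show that every datum is the datum of a character.

\begin{lemma}\label{lem:approx}
Let $Z$ be a finite set of places of $K$, and let $y_v\in V_v$ for $v\in Z$. There is an $\eta\in V$, unramified on $\Sigma\setminus Z$, with $\eta_v=y_v$ for all $v\in Z$.
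\end{lemma}

\begin{proof}
Adding places with $y_v=0$, we may assume that $Z$ contains the infinite places. Let $Y\subseteq K^\times/K^{\times\ell}$ be the finite group of classes whose valuations outside $Z$ are divisible by $\ell$. A non-trivial $a\in Y$ is not an $\ell$-th power in $K(\mu_\ell)$, and $F\not\subseteq K(\mu_\ell)$. A group is not the union of two proper subgroups, so some element of $G_{K(\mu_\ell)}$ acts non-trivially on both $F$ and $a^{1/\ell}$. By the Chebotarev density theorem there is a place outside $\Sigma\cup Z$ at which $a$ is not an $\ell$-th power. Let $S$ consist of $Z$ and one such place for each $a$.

Let $\mathbb I$ be the id\`ele group of $K$. We claim that the map of finite groups
\[
\prod_{v\in Z}K_v^\times/K_v^{\times\ell}\longrightarrow\mathbb I\Big/K^\times\,\mathbb I^\ell\prod_{v\notin S}U_v
\]
is injective. Indeed, an element of the kernel is the localisation of some $a\in Y$ that is an $\ell$-th power at all places of $S\setminus Z$, and such an $a$ is trivial. So $(y_v)$ extends to a character of the group on the right. This character is unramified outside $S$, and $S\cap\Sigma\subseteq Z$.
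\end{proof}

We study $\Sel(x)$ one simple module at a time. Let $W$ run over the faithful simple $\F_\ell[\Delta]$-modules up to isomorphism. Each $W$ has dimension one over the field $k=\End_\Delta(W)$. Define local conditions $\cL_v\subseteq H^1(K_v,W)$ by
\[
\cL_v=x_v\otimes W\subseteq V_v\otimes W\quad(v\in T),\qquad \cL_v=H^1_{\ur}(K_v,W)\quad(v\notin T),
\]
where $H^1_{\ur}=0$ at infinite places. Let $\Sel_W(x)\subseteq H^1(K,W)$ be the resulting Selmer group. As $\ell\nmid n$, restriction identifies it with $(\Sel(x)\otimes W)^\Delta$. So (S) holds if and only if $\Sel_W(x)=0$ for all $W$.

Let $W^*=\Hom(W,\mu_\ell)$, and let $\Sel_W^*(x)\subseteq H^1(K,W^*)$ be defined by the annihilators of the $\cL_v$ under local Tate duality. Both Selmer groups are finite $k$-vector spaces. Since $F$ is a test field, $W$ and $W^*$ have no non-zero $G_K$-invariants. The Greenberg--Wiles formula \cite[Thm.~8.7.9]{NSW} thus reads
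\begin{equation}\label{eq:GW}
\frac{\#\Sel_W(x)}{\#\Sel_W^*(x)}=\prod_v\frac{\#\cL_v}{\#H^0(K_v,W)}=\prod_{v\mid\infty,\ v\notin T}\frac1{\#H^0(K_v,W)}\leq1.
\end{equation}

\begin{definition}
The test field $F$ is \emph{small} if there are fewer than $\ell$ modules $W$.
\end{definition}

Smallness depends only on $n$ and $\ell$. It holds if $n<\ell$, and also if $(n,\ell)=(3,2)$.

\begin{lemma}\label{lem:add}
Suppose that $F$ is small. Let $x$ be a datum with support $T$, let $v\in\Sigma\setminus T$ be a finite place not above $\ell$, and let $y\in V_v$ be ramified. There is a $z\in V_v^{\ur}$ such that the datum $x^+$, obtained by adjoining $y+z$ at $v$, satisfies $\Sel_W(x^+)=0$ for every $W$ with $\Sel_W(x)=0$. In particular $x^+$ is good if $x$ is.
\end{lemma}

\begin{proof}
The space $V_v$ has dimension two and $V_v^{\ur}$ has dimension one. The $\ell$ subspaces $(y+z)\otimes W$, with $z\in V_v^{\ur}$, are distinct $k$-lines in $V_v\otimes W$.

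Suppose $\Sel_W(x)=0$, and consider the classes in $H^1(K,W)$ that satisfy the local conditions away from $v$. They form a $k$-space that injects into $(V_v/V_v^{\ur})\otimes W$, and so has dimension at most one. Hence $\Sel_W(x^+)\neq0$ for at most one value of $z$. As $F$ is small, some $z$ is not excluded by any $W$.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $x$ be a datum with support $T$, and let $Z$ be a finite set of places. Suppose that $F$ is small, or that $n$ is odd and $T$ consists of finite places. Then $x$ can be extended to a good datum by adjoining finite places outside $Z$.
\end{lemma}

\begin{proof}
All new places are taken outside $Z$, outside the current support, and not above $\ell$.

We first arrange (U). A non-trivial $a\in\cO_F^\times\otimes\F_\ell$ is not an $\ell$-th power in $F(\mu_\ell)$. By the Chebotarev density theorem there is a place $v$, split completely in $F(\mu_\ell)$, such that $a$ is not an $\ell$-th power at some $w\mid v$. Then $x_v(a_w)\neq0$ for every ramified $x_v\in V_v$. Adjoining finitely many such places gives injectivity, and if the support is still empty we adjoin any place that splits completely in $F(\mu_\ell)$. Condition (U) persists when more places are adjoined.

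Now suppose that there is a non-zero $c\in\Sel_{W_0}(x)$ for some $W_0$. We adjoin one place so that $\prod_W\#\Sel_W(x)$ decreases; the lemma then follows by induction. Let $\mathcal W$ be the set of $W$ with $\Sel_W^*(x)\neq0$, and choose a non-zero $d_W\in\Sel_W^*(x)$ for each $W\in\mathcal W$. By \eqref{eq:GW} we have $W_0\in\mathcal W$, and $\Sel_W(x)=0$ for $W\notin\mathcal W$.

As $[F(\mu_\ell):K]$ is prime to $\ell$, these classes restrict to non-zero homomorphisms on $G_{F(\mu_\ell)}$. Together they give a map
\[
G_{F(\mu_\ell)}\longrightarrow W_0\oplus\bigoplus_{W\in\mathcal W}W^*.
\]
Its image is a $G_K$-submodule, hence the direct sum of its isotypic components. The $W^*$ are simple and pairwise non-isomorphic, so each component involves at most two coordinates. A group is not the union of two proper subgroups, so the image contains an element all of whose coordinates are non-zero. The Chebotarev density theorem now gives a place $v$, split completely in $F(\mu_\ell)$, at which $c$ and all $d_W$ are non-zero.

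Adjoin any ramified $x_v\in V_v$ to obtain a datum $x^+$. Let $W\in\mathcal W$ and $c'\in\Sel_W(x^+)$. For $d\in\Sel_W^*(x)$, the local pairings of $c'$ with $d$ add up to zero, and they vanish away from $v$. Thus $c'_v$ is orthogonal to
\[
k\cdot(d_W)_v=H^1_{\ur}(K_v,W^*),
\]
which means that $c'_v$ is unramified. It also lies in $x_v\otimes W$, so $c'_v=0$. We find
\[
\Sel_W(x^+)\subseteq\ker\bigl(\Sel_W(x)\to H^1(K_v,W)\bigr)\qquad(W\in\mathcal W).
\]
None of these Selmer groups grows, and the one for $W_0$ shrinks.

It remains to treat $W\notin\mathcal W$. If $F$ is small, Lemma~\ref{lem:add} lets us choose $x_v$ so that their Selmer groups stay zero. If $n$ is odd and $T$ consists of finite places, there are no such $W$: the infinite places split in $F$, so the inequality in \eqref{eq:GW} is strict.
\end{proof}

In the next statement the subspace $V_1$ is arbitrary; it need not be defined by local conditions. This matters because it will be defined by the places of another field. We put
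\[
V^0=\{\xi\in V:\xi\text{ is unramified on }\Sigma\}.
\]

\begin{proposition}\label{prop:dense}
Suppose that $F$ is small. Let $V_1\subseteq V$ be a subspace of finite index. Then every coset $\eta+V_1$ contains a good character.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approx}, $V$ has dense image in the compact group $\prod_{v\in\Sigma}V_v$, and $V^0$ has dense image in $\prod_{v\in\Sigma}V_v^{\ur}$. The closures of the images of $V_1$ and $V_1\cap V^0$ have finite index in these two groups respectively, and are therefore open. Hence there is a finite set $Z\subseteq\Sigma$ with the following properties.
\begin{itemize}
\item An element of $V_1$ can be chosen to vanish on $Z$ and to have arbitrarily prescribed components at finitely many places of $\Sigma\setminus Z$.
\item The same holds for $V_1\cap V^0$, if the prescribed components are unramified.
\end{itemize}
Enlarge $Z$ so that it contains $R(\eta)\cap\Sigma$ and the places of $\Sigma$ above $\ell$ and $\infty$.

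By Lemma~\ref{lem:kill}, the datum of $\eta$ extends to a good datum $x$ whose set $T_1$ of new places is disjoint from $Z$. Choose $\xi_1\in V_1$, vanishing on $Z$, such that $(\eta+\xi_1)_v=x_v$ for $v\in T_1$. The datum of $\eta+\xi_1$ consists of $x$ and of ramified characters on a further finite set $T_2\subseteq\Sigma\setminus(Z\cup T_1)$. Apply Lemma~\ref{lem:add} to the places of $T_2$ in turn. This gives $z_v\in V_v^{\ur}$ such that adding $z_v$ at every $v\in T_2$ makes the datum good. Choose $\xi_2\in V_1\cap V^0$ that vanishes on $Z\cup T_1$ and has the components $z_v$ on $T_2$. Then $\eta+\xi_1+\xi_2$ is good.
\end{proof}

\section{Proofs}\label{sec:proofs}

Fix a prime $\ell$ and an $\ell$-equivalence $\Phi\colon\Ab(K)\to\Ab(K')$. Its inverse is also an $\ell$-equivalence, so the roles of $K$ and $K'$ may be exchanged throughout.

\subsection{The map on characters}

\begin{lemma}\label{lem:lattice}
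The map $\Phi$ preserves composita, degrees and cyclicity. For every prime $q$ there is a linear isomorphism $\psi_q\colon\check G_K[q]\to\check G_{K'}[q]$ with $\Phi(K_\chi)=K'_{\psi_q(\chi)}$ for all $\chi\in\check G_K[q]$.
\end{lemma}

\begin{proof}
Composita are least upper bounds, and the atoms of $\Ab(K)$ are the extensions of prime degree. The compositum of two distinct atoms contains $q+1$ atoms if both have degree $q$, and two atoms if their degrees differ. So $\Phi$ preserves the degrees of atoms. An extension has $q$-power degree if and only if all its atoms have degree $q$, and its degree is then given by the length of a maximal chain below it. Every extension is the compositum of its primary parts, and it is cyclic if and only if it contains at most one atom of each degree. This proves the first assertion.

Consequently $\Phi$ induces a collineation between the projective spaces of the infinite-dimensional vector spaces $\check G_K[q]$ and $\check G_{K'}[q]$. By the fundamental theorem of projective geometry \cite[Ch.~III]{Baer}, it comes from a semilinear isomorphism. Over $\F_q$ such a map is linear.
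\end{proof}

Write $\psi=\psi_\ell$. Let $F$ be a test field of degree $n$ such that $F'=\Phi(F)$ is a test field as well. Among the cyclic extensions of degree prime to $\ell$, these requirements exclude only finitely many. Let $\Sigma'$ be the set of places of $K'$ that split completely in $F'$, and put
\[
D(\eta)=t_{F'}(\psi\eta)-t_F(\eta),\qquad\beta=\frac{b_F-b_{F'}}{\varphi(n)}.
\]
By \eqref{eq:a} and Lemma~\ref{lem:lattice} we have $a_F(\eta)=a_{F'}(\psi\eta)$ for $\eta\neq0$. Proposition~\ref{prop:lower} therefore gives
\begin{equation}\label{eq:squeeze}
D(\eta)\leq\beta\ \text{ if $\eta$ is good for $F$},\qquad D(\eta)\geq\beta\ \text{ if $\psi\eta$ is good for $F'$}.
\end{equation}
From here on, class numbers enter only through \eqref{eq:squeeze}. We will often use the evident bound $|t_F(\eta+\xi)-t_F(\eta)|\leq t_F(\xi)$, and the same bound for $F'$.

\begin{lemma}\label{lem:finite}
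Suppose that $F$ is small or that $n$ is odd. Then only finitely many places of $\Sigma'$ ramify in some element of $\psi(V^0)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:kill} and~\ref{lem:approx} there is a good $\eta_0\in V$. Let $T$ be the support of its datum. If $\xi\in V^0$ vanishes on $T$, then $\eta_0+\xi$ has the same datum, so $t_{F'}(\psi\eta_0+\psi\xi)\leq\#T+\beta$. These $\xi$ form a subspace of finite index in $V^0$. Hence $t_{F'}$ is bounded on $\psi(V^0)$, say by $t$.

Suppose that each of $s$ given places of $\Sigma'$ ramifies in an element of $\psi(V^0)$. These elements span a finite subspace, and each of the places ramifies in at least half of its elements. Averaging over the subspace gives $s\leq2t$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $F$ is small, then $D$ is bounded on $V$.
\end{lemma}

\begin{proof}
By symmetry an upper bound suffices. Let $\eta_0$ and $T$ be as in the previous proof, and let $s$ be the number of places in Lemma~\ref{lem:finite}. Consider the $\eta$ that have the same components as $\eta_0$ on $T$ and above $\ell$ and $\infty$. They form a coset of a subspace of finite index, so it is enough to bound $D$ on them.

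For such an $\eta$ we have $R(\eta)\cap\Sigma=T\sqcup T_1$, where $T_1$ consists of finite places not above $\ell$. Apply Lemma~\ref{lem:add} to the places of $T_1$ in turn, and then apply Lemma~\ref{lem:approx}. We obtain a $\xi\in V^0$ such that $\eta+\xi$ is good. As $t_F(\eta+\xi)=t_F(\eta)$, we find
\[
t_{F'}(\psi\eta)\leq t_{F'}(\psi(\eta+\xi))+s\leq t_F(\eta)+\beta+s.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:isometry}
If $F$ is small, then $t_{F'}(\psi\eta)=t_F(\eta)$ for all $\eta\in V$.
\end{proposition}

\begin{proof}
For $\eta\in V$, let $V(\eta)$ consist of the $\xi$ such that $\xi$ is unramified on $R(\eta)$ and $\psi\xi$ is unramified on $R(\psi\eta)$. This is a subspace of finite index, and
\[
D(\eta+\xi)=D(\eta)+D(\xi)\qquad\text{for }\xi\in V(\eta).
\]
The function $D$ is bounded and takes integer values, so it has a maximum at some $\eta_+$ and a minimum at some $\eta_-$. Then $D\leq0$ on $V(\eta_+)$ and $D\geq0$ on $V(\eta_-)$. Thus $D$ vanishes on $V_1=V(\eta_+)\cap V(\eta_-)$.

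For any $\eta$, it follows that $D$ is constant on the coset $\eta+(V_1\cap V(\eta))$. Apply Proposition~\ref{prop:dense} over $K$ and over $K'$. The coset contains a character that is good for $F$, and a character whose image is good for $F'$. By \eqref{eq:squeeze} we get $D(\eta)=\beta$. Taking $\eta=0$ shows that $\beta=0$.
\end{proof}

\subsection{The map on places}

For $v\in\cP_K$, let $J_v\subseteq\Hom(V,\F_\ell)$ be the annihilator of the characters unramified at $v$. For $v'\in\cP_{K'}$, let $J'_{v'}\subseteq\Hom(V,\F_\ell)$ be the annihilator of the $\eta$ for which $\psi\eta$ is unramified at $v'$. These spaces are non-zero. By the Grunwald--Wang theorem the sum of the $J_v$ is direct, and so is the sum of the $J'_{v'}$.

\begin{lemma}\label{lem:macwilliams}
Suppose that $F$ is small. For every $v\in\cP_K\cap\Sigma$ there is a $v'\in\cP_{K'}\cap\Sigma'$ with $J_v=J'_{v'}$.
\end{lemma}

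\begin{proof}
Let $\lambda\in J_v$ be non-zero, and fix $\eta_0$ with $\lambda(\eta_0)\neq0$. Let $Y\subseteq V$ be a finite subspace containing $\eta_0$. For a place $u$ of $K$, let $Y_u$ be the subspace of elements of $Y$ unramified at $u$. With $\zeta=\exp(2\pi i/\ell)$, orthogonality of characters gives
\[
\sum_{\eta\in Y}t_F(\eta)\,\zeta^{\lambda(\eta)}=\sum_{u\in\Sigma}\ \sum_{\eta\in Y\setminus Y_u}\zeta^{\lambda(\eta)}=-\sum_{\substack{u\in\Sigma\\ \lambda(Y_u)=0}}\#Y_u.
\]
This is non-zero, as $u=v$ contributes. By Proposition~\ref{prop:isometry} the same sum can be computed over $K'$. Hence there is a $v'\in\Sigma'$ such that $\lambda$ kills every $\eta\in Y$ with $\psi\eta$ unramified at $v'$. Such a $v'$ lies in the finite set $R(\psi\eta_0)$. The subspaces $Y$ form a directed family with union $V$, so one $v'$ works for all of them, and $\lambda\in J'_{v'}$.

Thus $J_v$ lies in the union of the $J'_{v'}$ with $v'\in\cP_{K'}\cap\Sigma'$. Their sum is direct and $J_v$ is a subspace, so it lies in a single $J'_{v'}$. By symmetry $J'_{v'}\subseteq J_u$ for some $u$, and necessarily $u=v$.
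\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $n=2$ if $\ell$ is odd and $n=3$ if $\ell=2$, so that test fields of degree $n$ are small. Every place splits in infinitely many cyclic extensions of degree $n$. So Lemma~\ref{lem:macwilliams} applies to every $v\in\cP_K$, and by symmetry to every $v'\in\cP_{K'}$. The equation $J_v=J'_{v'}$ therefore defines a bijection, which maps $R(\eta)$ onto $R(\psi\eta)$.

Infinite places occur only for $\ell=2$. An infinite place $v$ splits in every cyclic cubic extension. By Lemma~\ref{lem:macwilliams}, $v'$ then splits in all but finitely many cyclic cubic extensions of $K'$. By the Grunwald--Wang theorem $v'$ is infinite. The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $n<\ell$, then $F$ is small, and the statement follows from Lemma~\ref{lem:macwilliams} and symmetry. Suppose that $n$ is odd. For $v\in\cP_K$ put
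\[
\delta(v)=\mathbf 1_{\Sigma'}(v')-\mathbf 1_\Sigma(v),\qquad\text{so that}\qquad D(\eta)=\sum_{v\in R(\eta)}\delta(v).
\]
If $\delta(v)=1$, then $v\notin\Sigma$, so $v$ ramifies in an element of $V^0$ by Lemma~\ref{lem:approx}. By Lemma~\ref{lem:finite} there are only finitely many such $v$. By symmetry the support $Z$ of $\delta$ is finite. It consists of finite places, because $n$ is odd.

Let $Z_0\subseteq Z$. Choose a datum with support $Z_0\cap\Sigma$, and extend it to a good datum by places outside $Z$, using Lemma~\ref{lem:kill}. By Lemma~\ref{lem:approx} there is an $\eta$ with this datum and with $R(\eta)\cap Z=Z_0$. Now \eqref{eq:squeeze} gives $\sum_{v\in Z_0}\delta(v)\leq\beta$. The same argument over $K'$ gives the opposite inequality. The sum is therefore independent of $Z_0$, which forces $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:residue}
For all but finitely many $v\in\cP_K$ with $K_v=\Q_p$ for some $p$, the place $v'$ lies above the same prime $p$.
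\end{lemma}

\begin{proof}
Let $v\in\cP_K$ be finite and let $q\neq\ell$ be an odd prime. By Theorem~\ref{thm:main}(2), $\psi_q$ maps the kernel of localisation at $v$ onto the kernel of localisation at $v'$, up to finitely many elements. Two infinite subspaces that differ in finitely many elements are equal. Comparing codimensions, we obtain
\begin{equation}\label{eq:dim}
\dim K_v^\times/K_v^{\times q}=\dim {K'_{v'}}^{\!\times}/{K'_{v'}}^{\!\times q}.
\end{equation}

Suppose that $K_v=\Q_p$ and that $v'$ lies above $p'$. Discarding finitely many $v$, we may assume that $p,p'\nmid2\ell$. The left side of \eqref{eq:dim} is $2$ if $q\mid p(p-1)$ and $1$ otherwise. For $q=p'$ the right side is at least $1+[K'_{v'}:\Q_{p'}]$. Hence $K'_{v'}=\Q_{p'}$ and $p'\mid p(p-1)$, so $p'\leq p$. Taking $q=p$ now gives $p\leq p'$.
\end{proof}

\subsection{The isomorphism of fields}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
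Let $N$ be a finite Galois extension of $\Q$ containing $K$, $K'$ and $\mu_\ell$. Put $G=\Gal(N/\Q)$ and $m=2\ell\cdot(\#G)!$. We verify the hypothesis of Lemma~\ref{lem:criterion}.

Let $L\neq K$ be a cyclic extension in $\Ab_m(K)$, and put $L'=\Phi(L)$. Both are test fields of odd degree. Let $\widetilde N$ be a finite Galois extension of $\Q$ containing $NLL'$, and let $\sigma\in\Gal(\widetilde N/NL)$. Choose a prime $\fQ$ of $\widetilde N$ with Frobenius element $\sigma$ over $\Q$, lying above a large prime $p$. The place $v$ of $K$ below $\fQ$ lies in $\cP_K$, has $K_v=\Q_p$, and splits completely in $L$. By Lemma~\ref{lem:residue} and Theorem~\ref{thm:main}(2), $v'$ lies above $p$ and splits completely in $L'$. Some conjugate of $\fQ$ lies above $v'$, so some conjugate of $\sigma$ fixes $NL'$. This shows that
\[
\Gal(\widetilde N/NL)\subseteq\bigcup_{g\in G}\Gal\bigl(\widetilde N/g(NL')\bigr).
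\]

Each group on the right meets the group on the left in a subgroup whose index divides $[L':K']$. By the choice of $m$, that index is either $1$ or greater than $\#G$. Counting elements shows that it is $1$ for some $g$. Then $g(NL')\subseteq NL$, and equality holds because the degrees agree.

Lemma~\ref{lem:criterion} gives $\tau\in\Hom(K,K')$ with $\Phi=\tau_*$ on $\Ab_m(K)$. By symmetry $K'$ embeds in $K$, so $\tau$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{sec:base}, only surjectivity remains. An element $\Phi$ of $\Isom_h(\Ab(K),\Ab(K'))$ is an $\ell$-equivalence for every $\ell$. Apply Theorem~\ref{thm:main}(3) for one prime and compose with $\tau_*^{-1}$. We may thus assume that $K=K'$ and that $\Phi$ is the identity on some $\Ab_m(K)$. As $\Phi$ preserves composita, it suffices to prove that $\Phi(L)=L$ for every cyclic $L\neq K$.

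Choose a prime $\ell>[L:K]$ that is unramified in $L\Phi(L)/\Q$. Then $L$ and $\Phi(L)$ are test fields. Consider the bijection $v\mapsto v'$ for this $\ell$, and take a prime $q>\ell m$. Since $\Phi$ fixes all cyclic extensions of degree $q$, Theorem~\ref{thm:main}(2) shows that $v$ and $v'$ split in the same such extensions. By the Grunwald--Wang theorem, $v'=v$.

Applying Theorem~\ref{thm:main}(2) to $L$, we see that the same primes of $K$ split completely in $L(\mu_\ell)$ and in $\Phi(L)(\mu_\ell)$. These fields are therefore equal. Their maximal subextensions over $K$ that are unramified above $\ell$ are $L$ and $\Phi(L)$, so $\Phi(L)=L$.
\end{proof}

\section{Comparison with permutation representations}\label{sec:comparison}

To exploit divisibility, we construct class groups in which only one irreducible representation occurs.

\begin{proposition}\label{prop:isotypic}
Let $N/\Q$ be a finite Galois extension with group $G$, and let $\iota\in G$ be a complex conjugation. Let $\pi$ be a non-trivial irreducible complex representation of $G$ with $\pi^{\langle\iota\rangle}\neq0$. For every sufficiently large prime $\ell\equiv1\pmod{\#G}$ there are a cyclic field $M$ of degree $\ell$ and prime conductor $p$, and an integer $r\geq1$, such that for every subfield $L\subseteq N$:
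\begin{enumerate}
\item $\ord_\ell h(LM)=r\cdot\dim\pi^{\Gal(N/L)}$;
\item if $\pi^{\Gal(N/L)}=0$, then $LM$ is the only cyclic extension of $L$ of degree $\ell$ that is unramified outside $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell\equiv1\pmod{\#G}$ be odd, unramified in $N$ and prime to $h(N)$. Then $\pi$ reduces to a non-trivial simple $\F_\ell[G]$-module $W$, with $\dim W^H=\dim\pi^H$ for all subgroups $H$.

Put $U=\cO_N^\times\otimes\F_\ell$ and $P=\F_\ell[G/\langle\iota\rangle]$. Dirichlet's unit theorem gives $P\simeq\F_\ell\oplus U$, and $W$ occurs in $P$ by Frobenius reciprocity. By semisimplicity there is a $G$-map $u\colon U\to P$ with cokernel $\F_\ell\oplus W$. It has the form
\[
u(a)=\sum_{g\in G/\langle\iota\rangle}\lambda(g^{-1}a)\,g
\]
for an $\iota$-invariant linear form $\lambda$ on $U$.

Let $N_1=N(\mu_\ell)$, and let $N_2$ be obtained from $N_1$ by adjoining the $\ell$-th roots of all units of $N$. Then $N_2/\Q$ is Galois, and $\Gal(N_2/N_1)=\Hom(U,\mu_\ell)$ by Kummer theory. Fix a generator of $\mu_\ell$, so that $\lambda$ corresponds to an element $b\in\Gal(N_2/N_1)$. As $N\cap\Q(\mu_\ell)=\Q$, we can extend $\iota$ to $N_1$ so that it fixes $\mu_\ell$. As $\ell$ is odd, this extension lifts to $\tilde\iota\in\Gal(N_2/\Q)$ with $\tilde\iota^2=1$. The invariance of $\lambda$ shows that $\tilde\iota$ commutes with $b$.

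Choose a prime of $N_2$, unramified over $\Q$, with Frobenius element $\tilde\iota b$. Let $\fP$ and $p$ be the primes of $N$ and $\Q$ below it. Then $p\equiv1\pmod\ell$, and $\fP$ has decomposition group $\langle\iota\rangle$. The Frobenius element over $N$ is $b$ or $b^2$. Hence a unit $a$ is an $\ell$-th power at $\fP$ if and only if $\lambda(a)=0$.

Let $\eta\in\check G_\Q[\ell]$ have conductor $p$, and put $M=\Q_\eta$. The kernel of $\eta_\fP$ on the local units is the group of $\ell$-th powers. So the restriction of $\eta_\fP$ to $U$ is $\lambda$, up to a non-zero scalar. Identifying $g\in G/\langle\iota\rangle$ with $g\fP$, we see that $u_\eta$ equals $u$ up to the same scalar. Apply Lemma~\ref{lem:genus} to $N/\Q$. As $A(N)=0$, it gives
\[
\cG\simeq\F_\ell\oplus W,\qquad A(NM)_C\simeq W.
\]

If $\gamma$ generates $C$, then $\gamma-1$ is nilpotent on $A(NM)$ and commutes with $G$. The successive quotients of the filtration by its powers are quotients of $A(NM)_C$. Thus $A(NM)$ has $r\geq1$ composition factors as a $G$-module, all isomorphic to $W$. Now (1) follows from Lemma~\ref{lem:standard}(2).

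For (2), put $H=\Gal(N/L)$. The characters in $\check G_L[\ell]$ that are unramified outside $p$ are tamely ramified, so restriction to $G_N$ embeds them in $\Hom(\cG,\F_\ell)^H$. If $W^H=0$, this space has dimension one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $G=\Gal(N/\Q)$, $H=\Gal(N/K)$ and $H'=\Gal(N/K')$. By Frobenius reciprocity, (1) says that $\dim\pi^H\leq\dim\pi^{H'}$ for every irreducible representation $\pi$ of $G$.

Assume (1), let $M\cap N=\Q$, and let $\ell\nmid\#G$. The composition factors of the $G$-module $A(NM)$ lift to characteristic zero, so $\#A(NM)^H\leq\#A(NM)^{H'}$. By Lemma~\ref{lem:standard}(2), statement (2) holds with $m=\#G$.

Assume (2), and let $\pi$ be irreducible and non-trivial. If $\pi^{\langle\iota\rangle}\neq0$, Proposition~\ref{prop:isotypic}(1) with $\ell\nmid m$ gives $\dim\pi^H\leq\dim\pi^{H'}$. Otherwise $\iota$ acts as $-1$. Choose an imaginary quadratic field $M_0\not\subseteq N$, and let $\pi_0$ be the twist of $\pi$ by its quadratic character. Complex conjugation acts trivially on $\pi_0$, so the proposition applies to $NM_0$ and $\pi_0$. It provides a field $M$ with
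\[
\ord_\ell h(KM_0M)=r\dim\pi^H,\qquad\ord_\ell h(K'M_0M)=r\dim\pi^{H'}.
\]
The field $M_0M$ is cyclic of degree $2\ell$ and meets $N$ in $\Q$. Hence (2) again gives $\dim\pi^H\leq\dim\pi^{H'}$.
\end{proof}

\section{Characterising homomorphisms by divisibility}\label{sec:hom}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Section~\ref{sec:base} it suffices to show that every $\Phi$ in $\Hom_h(\Ab_m(K),\Ab_m(K'))$ satisfies the hypothesis of Lemma~\ref{lem:criterion}. Condition (a) gives $\Phi(K)=K'$. Let $L\neq K$ be a cyclic extension in $\Ab_m(K)$, cut out by a complex character $\chi$ of $G_K$, and put $L'=\Phi(L)$. Let $\widetilde N$ be a finite Galois extension of $\Q$ containing $NLL'$.

As $\chi$ has odd order, the trace of complex conjugation on $\Ind_{G_K}^{G_\Q}\chi$ is the number of real places of $K$, which is non-negative. So this representation has an irreducible constituent $\pi$ in which complex conjugation fixes a non-zero vector. By Frobenius reciprocity $\pi^{G_L}\neq0$. The restriction of $\pi$ to $G_N$ is a sum of conjugates of the non-trivial character $\chi|_{G_N}$. In particular $\pi$ is non-trivial and $\pi^{G_{K'}}=0$.

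Apply Proposition~\ref{prop:isotypic} to $\widetilde N$ and $\pi$, with a prime $\ell\nmid m\,h(L')$, to obtain $M$ and $p$. By (a) and (b), the extension $\Phi(KM)/K'$ has degree $1$ or $\ell$ and is unramified outside $p$. By part (2) of the proposition it is $K'$ or $K'M$. Since $\Phi$ preserves composita, $\Phi(LM)$ is $L'$ or $L'M$.

By part (1) of the proposition, $\ell$ divides $h(LM)$. By (c) it divides $h(\Phi(LM))$. Hence $\Phi(LM)=L'M$, and part (1) shows that $\pi^{G_{L'}}\neq0$. The restriction of $\pi$ to $G_{K'}$ therefore contains a character $\chi'$ of the abelian group $\Gal(L'/K')$. Then $\chi'|_{G_N}$ is a conjugate of $\chi|_{G_N}$, so $g(NL)\subseteq NL'$ for some $g\in\Gal(N/\Q)$. By (a) this inclusion is an equality, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Angelakis and P.~Stevenhagen, \emph{Imaginary quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open Book Ser. \textbf{1} (2013), 21--39.

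\bibitem{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem{Baer} R.~Baer, \emph{Linear algebra and projective geometry}, Academic Press, 1952.

\bibitem{CdSLMS} G.~Cornelissen, B.~de Smit, X.~Li, M.~Marcolli and H.~Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory \textbf{5} (2019), no.~7.

\bibitem{Gassmann} F.~Gassmann, \emph{Bemerkungen zur vorstehenden Arbeit von Hurwitz}, Math. Z. \textbf{25} (1926), 665--675.

\bibitem{GM} G.~Gras and A.~Munnier, \emph{Extensions cycliques $T$-totalement ramifi\'ees}, Publ. Math. Besan\c con, Th\'eorie des Nombres, 1996/97--1997/98.

\bibitem{Mao} Y.~Mao, \emph{Open homomorphisms between $m$-step solvable Galois groups of number fields}, arXiv:2611.24495.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

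\bibitem{Onabe} M.~Onabe, \emph{On the isomorphisms of the Galois groups of the maximal abelian extensions of imaginary quadratic fields}, Natur. Sci. Rep. Ochanomizu Univ. \textbf{27} (1976), 155--161.

\bibitem{OAI} OpenAI, \emph{Open homomorphisms of global solvably closed Galois groups}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Perlis} R.~Perlis, \emph{On the class numbers of arithmetically equivalent fields}, J. Number Theory \textbf{10} (1978), 489--509.

\bibitem{Prasad} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. \textbf{312} (2017), 198--208.

\bibitem{ST} M.~Sa\"idi and A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, J. Reine Angew. Math. \textbf{789} (2022), 153--186.

\bibitem{SmitIso} H.~Smit, \emph{$L$-series and isomorphisms of number fields}, arXiv:1901.06198.

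\bibitem{SmitHom} H.~Smit, \emph{$L$-series and homomorphisms of number fields}, arXiv preprint, October 2019.

\bibitem{Solomatin} P.~Solomatin, \emph{A note on number fields sharing the list of Dedekind zeta-functions of abelian extensions with some applications towards the Neukirch--Uchida theorem}, arXiv:1901.09243.

\bibitem{WW} H.~N.~Ward and J.~A.~Wood, \emph{Characters and the equivalence of codes}, J. Combin. Theory Ser. A \textbf{73} (1996), 348--352.

\bibitem{Zheng} Z.~Zheng, \emph{Mono-reconstruction of number fields via $L$-series}, arXiv:2612.20957.

\end{thebibliography}

\end{document}
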